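\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\newtheorem{claim}[theorem]{\indent\sc Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\dv}{\operatorname{div}}

\title{\uppercase{Ricci curvature and harmonic functions of low degree}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yau asked whether, among complete $n$-manifolds with nonnegative Ricci curvature, Euclidean space has the largest space of harmonic functions with growth of order at most $d$. For integers $d$, counterexamples were found recently in large degree. We show that the answer is negative for all integers $n\ge3$ and $d\ge3$ with at most ten exceptions, and that in the same range equality of the dimensions does not imply flatness. As a consequence, $d=2$ is the only real degree greater than one for which the comparison can still hold in all dimensions.
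\end{abstract}

\tableofcontents

\section{Introduction}
Let $M$ be an $n$-dimensional complete noncompact Riemannian manifold with $\Ric_M\ge0$, $r$ the distance from a point of $M$, and $H^d(M)$ the space of harmonic functions $u$ on $M$ with $|u|\le C(1+r)^d$ for some $C$. Colding-Minicozzi \cite{CM1,CM2} proved Yau's conjecture that $H^d(M)$ is finite dimensional. The sharp form of Yau's problem \cite{Y,LT1} asks whether
\begin{equation}\label{yau}
\dim H^d(M)\le \dim H^d(\R^n).
\end{equation}
This is true for $d<1$ by Cheng-Yau \cite{CY}, and for $d=1$ or $n=2$ by Li-Tam \cite{LT1,LT2}. For $d=1$, equality characterizes $\R^n$ \cite{CCM}. Donnelly \cite{Do} disproved (\ref{yau}) for some $d\in(1,2)$ when $n\ge5$. For integers $d$, the inequality holds on locally conformally flat manifolds \cite{CL}, and on $3$-manifolds with nonnegative sectional curvature and Euclidean volume growth \cite{LWX}. The first counterexamples of integer degree are in two recent preprints of OpenAI. One has $(n,d)=(16,50000)$ \cite{O1}, and the other has $n=3$ and any sufficiently large $d$ \cite{O2}.

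This leaves the question of how far the theorem of Li-Tam extends beyond linear growth. Our main result is that (\ref{yau}) fails from cubic growth on.

\begin{theorem}\label{main}
Let $n$ and $d$ be integers satisfying one of the following:
\begin{enumerate}
\item $d\ge5$ and $n\ge3$.
\item $d=4$ and $n\ge4$.
\item $d=3$ and $n\ge12$.
\end{enumerate}
Then there exist complete nonflat Riemannian manifolds $M$ and $M'$, diffeomorphic to $\R^n$, with nonnegative Ricci curvature and Euclidean volume growth, such that
\[\dim H^d(M)>\dim H^d(\R^n)=\dim H^d(M').\]
\end{theorem}

For example, $\R^3$ has a complete metric with $\Ric\ge0$ and $\dim H^5=37$, while the Euclidean number is $36$. The only pairs with $n,d\ge3$ not covered are $(n,d)=(3,4)$ and $(n,3)$ with $3\le n\le11$. We do not decide these ten cases, nor the case $d=2$. In high dimensions we have the following.

\begin{corollary}\label{cor}
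\begin{enumerate}
\item For each integer $d\ge3$ there exist complete manifolds $M^n$ with nonnegative Ricci curvature such that, as $n\to\infty$,
\[\dim H^d(M^n)-\dim H^d(\R^n)\ge\Bigl(1-2\log\frac d{d-1}-o(1)\Bigr)\dim H^{d-1}(\R^n).\]
\item The set of real $d\ge0$ such that $(\ref{yau})$ holds in every dimension is either $[0,1]$ or $[0,1]\cup\{2\}$.
\end{enumerate}
\end{corollary}

To explain the proof, suppose that the asymptotic volume ratio $v=\lim_{R\to\infty}\mathrm{vol}\,B_R/\mathrm{vol}\,B_R(0_n)$ of $M$ is positive. Then every asymptotic cone of $M$ is a metric cone $C(X)$ \cite{CC}. Honda \cite{H} showed that $\dim H^d(C(X))$ is the number of eigenvalues of $X$ not exceeding $d(d+n-2)$, and that these eigenvalues vary continuously on the moduli space of asymptotic cones. When the cone is unique, it determines the growth of harmonic functions on $M$ \cite{Di,Hu}. When it is not, a harmonic function may follow different eigenvalues at different scales, and its order of growth is then an average. The next theorem gives an explicit volume ratio at which all orders from a given degree on can be averaged.

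For $0<v<1$, let $0=\beta_0<\beta_1\le\beta_2\le\cdots$ be defined by the condition that $\beta_i(\beta_i+n-2)$ is the $i$-th eigenvalue of the round $(n-1)$-sphere of radius $v^{1/(n-1)}$.

\begin{theorem}[Averaging of orders of growth]\label{average}
Let $n\ge3$ and $\ell\ge1$ be integers and let
\[0<v<\frac{\ell}{\ell+1}.\]
Put $k_0=\dim H^{\ell-1}(\R^n)-1$. Let $k>k_0$ be an integer and $d$ a real number with
\[\bar\beta:=\frac1{k-k_0}\sum_{i=k_0+1}^k\beta_i<d<\beta_{k+1}.\]
Then there exists a complete Riemannian manifold $M$, diffeomorphic to $\R^n$, with $\Ric_M\ge0$, asymptotic volume ratio $v$, and $\dim H^d(M)=k+1$.
\end{theorem}

The idea of averaging by a loop of cross-sections which permutes the eigenfunctions cyclically is due to \cite{O1,O2}. As in \cite{O2}, the permutation is produced by successive double eigenvalues, and the loop is traversed with speed about $(\log r)^{-3/4}$ in a metric of the type used by Colding-Naber \cite{CN}. The cross-sections in \cite{O1,O2} are close to the unit sphere, where eigenvalues of different degrees can meet only if the degrees are large. To reach low degrees we have to go far from the round metric, and the volume lost on the way must be counted exactly, since it raises all the $\beta_i$. This is done in Proposition \ref{levels}, which is the source of the number $\ell/(\ell+1)$. The other new steps are Proposition \ref{clean}, which turns any coincidence of eigenvalues into a double crossing in every dimension, and Proposition \ref{frame}, which replaces the matching of transfer maps in \cite{O1,O2} by one application of the contraction principle.

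The paper is arranged as follows.

In section $2$, we fix notation and record the perturbation and curvature formulas that we need.

In section $3$, we construct the loop of cross-sections.

In section $4$, we construct the manifold and its harmonic functions, and prove Theorem \ref{average}.

In section $5$, we deduce Theorem \ref{main} and Corollary \ref{cor}.

\section{Preliminaries}
We put $m=n-1\ge2$ and $\Delta=\dv\nabla$. Until the end of section $4$ we fix $\ell,v,k_0,k$ as in Theorem \ref{average}.

\subsection{Metrics on the sphere}
Let $g_v$ be the round metric of radius $v^{1/m}$ on $\Sph^m$ and $\omega$ its volume form. Unless another measure is indicated, integrals over $\Sph^m$ are taken with respect to $\omega$. Let $\G$ be the set of smooth metrics $g$ on $\Sph^m$ with volume form $\omega$ and $\Ric_g>(m-1)g$ which can be joined to $g_v$ by a smooth path of such metrics.

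For $g\in\G$, let $0=\lambda_0(g)<\lambda_1(g)\le\cdots$ be the eigenvalues of $-\Delta_g$. The \textit{exponent} of $\lambda\ge0$ is the number $\alpha\ge0$ with $\alpha(\alpha+m-1)=\lambda$. We write $\alpha_i(g)$ for the exponent of $\lambda_i(g)$, so that $\alpha_i(g_v)=\beta_i$.

Let $\mathcal S$ be the Fr\'echet space of smooth symmetric $2$-tensors on $\Sph^m$. For small $p\in\mathcal S$, let $g^p\in\G$ be the metric conformal to $g+p$ with volume form $\omega$. The derivative of $g^{\tau p}$ at $\tau=0$ is the trace-free part $p_0$ of $p$. Hence the derivative of $\Delta_{g^{\tau p}}\phi$ is $-\dv(p_0\nabla\phi)$.

Let $E$ be the eigenspace of an eigenvalue $\lambda>0$ of $g$. We define a symmetric bilinear form on $E$ by
\[Q_E(p)(\phi,\psi)=\int p_0(\nabla\phi,\nabla\psi).\]
We use the following standard perturbation theory \cite{K}. For $g'$ near $g$, project an orthonormal basis of $E$ to the sum of the eigenspaces of $g'$ with eigenvalues near $\lambda$, and orthonormalize it. The matrix $A_E(g')$ of $-\Delta_{g'}$ in this basis depends smoothly on $g'$, and
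\begin{equation}\label{first}
A_E(g^{\tau p})=\lambda I-\tau Q_E(p)+O(\tau^2).
\end{equation}
Moreover, along $\tau\mapsto g^{\tau p}$ these eigenvalues and a corresponding orthonormal system of eigenfunctions can be labelled so as to be analytic in $\tau$.

\begin{definition}
We say that $g\in\G$ is \textit{simple} if each of $\lambda_1(g),\dots,\lambda_k(g)$ has multiplicity one. For $1\le i<k$, we say that $g$ is an \textit{$i$-crossing} if $\lambda_i(g)=\lambda_{i+1}(g)$ has multiplicity two and the others among $\lambda_1(g),\dots,\lambda_k(g)$ have multiplicity one.
\end{definition}

In both cases $\lambda_k(g)<\lambda_{k+1}(g)$.

\subsection{Metrics on the cylinder}
Let $g(t)$, $t\in\R$, be a smooth family of metrics on $\Sph^m$ with volume form $\omega$, and $a(t)$ a smooth positive function. A prime denotes $\partial/\partial t$. On $\R\times\Sph^m$ we consider
\begin{equation}\label{metric}
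G=\rho^2(dt^2+g(t)),\qquad \rho(t)=\exp\int_0^ta .
\end{equation}
A function $u$ is harmonic for $G$ if and only if
\begin{equation}\label{harm}
u''+(m-1)au'+\Delta_{g(t)}u=0.
\end{equation}
The endomorphism $\Theta=\frac12g^{-1}g'$ is trace-free, and the shape operator of $\{t\}\times\Sph^m$ is $\rho^{-1}(a+\Theta)$. The Riccati, Codazzi and Gauss equations give, for a $g(t)$-unit vector $e$,
\begin{equation}\label{ricci}
\begin{split}
\Ric_G(\partial_t,\partial_t)&=-ma'-|\Theta|^2,\\
\Ric_G(\partial_t,e)&=(\dv_g\Theta)(e),\\
\Ric_G(e,e)&=\Ric_g(e,e)-(m-1)a^2-a'-g\bigl((\Theta'+(m-1)a\Theta)e,e\bigr).
\end{split}
\end{equation}

\section{Crossings of eigenvalues}
The goal of this section is Proposition \ref{loop}.

\subsection{General position}
The two lemmas in this subsection are of a classical type; see \cite{U,GK}. For conformal variations on $\Sph^2$, the corresponding statements, including the argument with nodal sets below, are in \cite{O2}. We write $Q_E^\circ(p)$ for the trace-free part of the form $Q_E(p)$.

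\begin{lemma}\label{rank}
Let $g\in\G$, and let $E$ be the eigenspace of an eigenvalue $\lambda>0$.
\begin{enumerate}
\item For every subspace $E_1\subset E$ with $\dim E_1\ge2$, there exist $\xi,\eta\in E^*$, linearly independent on $E_1$, such that the quadratic forms $\xi^2-\eta^2$ and $\xi\eta$ lie in the image of $Q_E$.
\item The linear map $Q_E^\circ$ has rank $2$ if $\dim E=2$, and rank at least $3$ if $\dim E\ge3$.
\item If $\dim E=2$ and $F$ is another eigenspace of dimension two, then $(Q^\circ_E,Q^\circ_F)$ has rank at least $3$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with the following.

\begin{claim}\label{wedge}
If $\phi,\psi\in E$ are linearly independent, then $d\phi\wedge d\psi\not\equiv0$.
\end{claim}

Suppose otherwise. A component of a regular level set of $\phi$ has a collar foliated by connected hypersurfaces $\Sigma_c\subset\{\phi=c\}$, and $\psi=f(\phi)$ on this collar for a smooth function $f$. The field $\phi\nabla\psi-\psi\nabla\phi$ is divergence-free on $\Sph^m$, and $\Sigma_c$ bounds a domain. So its flux through $\Sigma_c$ vanishes, which means $cf'(c)=f(c)$. Thus $\psi$ is a constant multiple of $\phi$ on an open set. This contradicts unique continuation and proves the claim.

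For orthonormal $e_1,e_2\in T_x\Sph^m$, put $\xi(\phi)=d\phi(e_1)$ and $\eta(\phi)=d\phi(e_2)$. The image of $Q_E$ is a closed subspace. Concentrating $p$ at $x$, we see that it contains $\xi^2-\eta^2$ and $\xi\eta$. So (1) follows from Claim \ref{wedge}.

If $\xi,\eta$ are independent, every nonzero combination of $\xi^2-\eta^2$ and $\xi\eta$ is indefinite, with kernel $\ker\xi\cap\ker\eta$. This gives (2) for $\dim E=2$. Let $\dim E\ge3$. The frames $(x,e_1,e_2)$ for which $\xi,\eta$ are independent form a nonempty open set. They cannot all give the same kernel, because a nonzero element of that kernel would be constant on an open set. Two different kernels give two planes of forms which meet only in $0$. Hence $Q_E$ has rank at least $4$, and (2) follows.

For (3), let $\mu\ne\lambda$ be the eigenvalue of $F$. From orthonormal bases of $E$ and $F$, form $\phi=\phi_1+\sqrt{-1}\phi_2$ and $\psi=\psi_1+\sqrt{-1}\psi_2$, and extend $g$ complex bilinearly. Then $Q_E^\circ(p)$ is identified with $\int p_0(\nabla\phi,\nabla\phi)\in\mathbf C$. If (3) fails, then $Q_E^\circ$ and $Q_F^\circ$ have the same kernel. So there is a real linear automorphism $L$ of $\mathbf C$ such that $d\phi\otimes d\phi$ and $L(d\psi\otimes d\psi)$ have the same trace-free part. It follows that
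\begin{equation}\label{stress}
d\phi\otimes d\phi-\tfrac12\langle d\phi,d\phi\rangle g=L\bigl(d\psi\otimes d\psi-\tfrac12\langle d\psi,d\psi\rangle g\bigr).
\end{equation}
Indeed, for $m=2$ this is the same statement. For $m\ge3$, the real and imaginary parts of $d\phi\otimes d\phi$ and $L(d\psi\otimes d\psi)$ are symmetric products of two real covectors, so the second largest eigenvalue of each is zero. Two such tensors with the same trace-free part are equal.

Taking the divergence of (\ref{stress}) and using $\int\phi^2=\int\psi^2=0$, we get $\lambda\phi^2=\mu L(\psi^2)$. Thus $\{\phi_1=0\}=\{\phi^2\in(-\infty,0]\}$ is the set where $\psi^2$ lies in a certain closed ray. This is the zero set of a nonzero $\psi_*\in F$. Let $\Omega$ be a common nodal domain of $\phi_1$ and $\psi_*$. Both functions belong to $H^1_0(\Omega)$, so $(\lambda-\mu)\int_\Omega\phi_1\psi_*=0$. This is impossible, as $\phi_1\psi_*$ has no zero in $\Omega$.
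\end{proof}

\begin{lemma}\label{generic}
Let $Z$ be a closed ball of dimension $j\le2$ and $\gamma:Z\to\G$ a smooth map. There exist arbitrarily small $p\in\mathcal S$ such that the following holds for all $z\in Z$.
\begin{enumerate}
\item If $j\le1$, then $\gamma(z)^p$ is simple.
\item If $j=2$, then at most one of the distinct numbers among $\lambda_1(\gamma(z)^p),\dots,\lambda_k(\gamma(z)^p)$ is a multiple eigenvalue, and its multiplicity is two.
\end{enumerate}
In particular, simple metrics are dense in $\G$, and any two are joined by a smooth path of simple metrics.
\end{lemma}

\begin{proof}
Call $(z,p)$ bad if the conclusion fails at $z$. The failure is caused by one or two eigenspaces as in Lemma \ref{rank} (2) or (3). We call the sets of indices occupied by these eigenspaces a type of $(z,p)$. There are countably many types.

Fix a bad pair and its type. By (\ref{first}) and Lemma \ref{rank}, we can choose $j+1$ entries of the trace-free parts of the corresponding matrices $A_E(\gamma(z)^p)$, forming a map $\Psi(z,p)\in\R^{j+1}$, and a subspace $V\subset\mathcal S$ of dimension $j+1$, such that the derivative of $\Psi$ along $V$ is invertible near our pair. Every nearby bad pair of the same type is a zero of $\Psi$. In each slice $Z\times(p+V)$, these zeros form a $j$-dimensional manifold, whose projection to $p+V$ has measure zero. Therefore the zeros of $\Psi$ in a small closed product neighborhood of our pair project to a closed nowhere dense subset of $\mathcal S$.

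By second countability, countably many of these neighborhoods cover the bad pairs of each type. Baire's theorem gives $p$. For the last assertion, apply this to a path between two simple metrics and note that simplicity is an open condition.
\end{proof}

\subsection{Existence of crossings}
We detect a crossing by a change of orientation along a loop, as in Longuet-Higgins \cite{LH}.

\begin{proposition}\label{clean}
Let $1\le i<k$. If $\lambda_i(g)=\lambda_{i+1}(g)$ for some $g\in\G$, then $\G$ contains an $i$-crossing.
\end{proposition}

\begin{proof}
Let $E$ be the eigenspace of $\lambda_i(g)$. Take $\xi,\eta$ as in Lemma \ref{rank} (1) for $E_1=E$, and put $E_0=\ker\xi\cap\ker\eta$. There exists $q_*$ in the image of $Q_E$ whose restriction to $E_0$ has simple spectrum. To see this, choose $q_*$ so that this restriction has as many distinct eigenvalues as possible. If it had an eigenspace of dimension at least two, Lemma \ref{rank} (1) would give a small perturbation which splits it.

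For $0\le\theta\le2\pi$, put
\[q_\theta=(\xi^2-\eta^2)\cos\theta+2\xi\eta\sin\theta=\xi_\theta^2-\eta_\theta^2,\]
where $\xi_\theta=\xi\cos\frac\theta2+\eta\sin\frac\theta2$ and $\eta_\theta=-\xi\sin\frac\theta2+\eta\cos\frac\theta2$. This form has kernel $E_0$, one negative eigenvalue and one positive eigenvalue. The functional $\eta_\theta$ does not vanish on the negative eigenline, and $\eta_{2\pi}=-\eta_0$. So these eigenlines form a nonorientable bundle over the circle. For small $\delta>0$, the forms $q_\theta+\delta q_*$ have simple spectrum. Their lowest eigenlines form a nonorientable bundle. Each eigenline other than the lowest and the highest stays close to a fixed eigenline of $q_*|_{E_0}$, and so forms a trivial bundle.

Take $p_1,p_2,p_*$ which $Q_E$ maps to $-(\xi^2-\eta^2)$, $-2\xi\eta$, $-q_*$. For small $\tau>0$, put
\[\gamma(z)=g^{\tau(z_1p_1+z_2p_2+\delta p_*)},\qquad z\in\R^2,\ |z|\le1.\]
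By (\ref{first}), we have $\lambda_i<\lambda_{i+1}$ on the circle $|z|=1$. Consider the bundle over this circle spanned by the eigenfunctions of $\lambda_0,\dots,\lambda_i$. The part coming from the eigenvalues of $g$ below $\lambda_i(g)$ extends over the disk. The part coming from $E$ contains the lowest line and not the highest one. Hence the bundle is nonorientable.

These properties persist when $\gamma$ is perturbed as in Lemma \ref{generic} (2). If $\lambda_i<\lambda_{i+1}$ held on the whole perturbed disk, the bundle would extend over it and be orientable. So $\lambda_i=\lambda_{i+1}$ at some point, and this point is an $i$-crossing.
\end{proof}

Next we make spherical harmonics of consecutive degrees meet. The metrics used are smoothings of the unit sphere with a cone angle along a great $(m-2)$-sphere.

\begin{proposition}\label{levels}
Let $j\ge1$ be an integer with $v<j/(j+1)$, and put $i=\dim H^j(\R^n)-1$. Then $\lambda_i(g)=\lambda_{i+1}(g)$ for some $g\in\G$.
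\end{proposition}

\begin{proof}
Choose $b$ with $1/j<b<1/v-1$, and let $\delta>0$ be small. Take a smooth convex function $q$ on $[0,1]$ with $q=0$ on $[0,1-\delta]$ and $q_y=2b$ on $[1-\delta+\delta^2,1]$. For $0\le\sigma\le1$, the function
\[P(y)=P_\sigma(y)=1-y^2-\sigma q(y)\]
has a unique zero $y_\sigma\in[0,1]$. Since $P(1-\delta+\delta^2)\ge\delta-\delta^2-2b\delta^2>0$, we have $y_\sigma>1-\delta+\delta^2$. Thus
\[c_\sigma:=-\tfrac12P_y(y_\sigma)=y_\sigma+\sigma b.\]
Write points of $\Sph^m\subset\R^{m-1}\times\mathbf C$ as $(z\zeta,w)$, with $0\le z\le1$, $\zeta\in\Sph^{m-2}$ and $w=\sqrt{1-z^2}\,e^{\sqrt{-1}\theta}$. With $y=y_\sigma z$, put
\[h_\sigma=\frac{dy^2}{P}+\frac{P}{c_\sigma^2}\,d\theta^2+y^2g_{\Sph^{m-2}},\]
where the last term is absent if $m=2$. This is a smooth family of smooth metrics. Indeed, $P=1-y^2$ near $z=0$. Near $w=0$, the coefficients of $(d|w|)^2$ and $|w|^2d\theta^2$ are smooth functions of $|w|^2$ with the same value $y_\sigma/c_\sigma$ at $0$. The metric $h_0$ is that of the unit sphere.

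The eigenvalues of the Ricci tensor of $h_\sigma$, in the $(y,\theta)$-directions and along $\Sph^{m-2}$ respectively, are
\begin{align*}
-\frac{P_{yy}}2-\frac{(m-2)P_y}{2y}&=m-1+\sigma\Bigl(\frac{q_{yy}}2+\frac{(m-2)q_y}{2y}\Bigr),\\
\frac{(m-3)(1-P)}{y^2}-\frac{P_y}y&=m-1+\sigma\Bigl(\frac{(m-3)q}{y^2}+\frac{q_y}y\Bigr)\qquad(m\ge3).
\end{align*}
So $\Ric_{h_\sigma}\ge(m-1)h_\sigma$. The volume form of $h_\sigma$ is $v_\sigma$ times that of $h_0$, where
\[v_\sigma=\frac{y_\sigma^{m-1}}{c_\sigma}\ge\frac{(1-\delta)^{m-1}}{1+b}>v\]
for small $\delta$. Hence $(v/v_\sigma)^{2/m}h_\sigma$ is a path in $\G$ starting at $g_v$.

Assume that $\lambda_i(h_\sigma)<\lambda_{i+1}(h_\sigma)$ for all $\sigma$. The sums $F_\sigma$ of the eigenspaces of $\lambda_0,\dots,\lambda_i$ then form a continuous family of representations of the circle which rotates $w$. Thus $F_1$ is isomorphic to $F_0$, the space of restrictions of polynomials of degree at most $j$. Since $w^j\in F_0\otimes\mathbf C$, there is an eigenfunction $f(y,\zeta)e^{\sqrt{-1}j\theta}\in F_1\otimes\mathbf C$. It satisfies $|f|^2=O(P)$, where now $P=P_1$. Put $\kappa=jc_1$. Integration by parts gives, for each $\zeta$,
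\begin{align*}
0&\le\int_0^{y_1}P\Bigl|f_y+\frac{\kappa y}Pf\Bigr|^2y^{m-2}dy\\
&=\int_0^{y_1}\Bigl(P|f_y|^2+\frac{\kappa^2y^2}P|f|^2-\kappa(m-1)|f|^2\Bigr)y^{m-2}dy.
\end{align*}
The energy density of our eigenfunction is at least $P|f_y|^2+\kappa^2|f|^2/P$, and $1-y^2\ge P$. Therefore
\begin{equation}\label{high}
\lambda_i(h_1)\ge\kappa(\kappa+m-1),\qquad\kappa\ge j(1+b-\delta).
\end{equation}

On the other hand, let $u$ be the restriction of a circle-invariant polynomial of degree at most $j+1$. It is a polynomial in $z\zeta$, and
\[|du|^2_{h_1}=y_1^{-2}\bigl(Pu_z^2+z^{-2}|d_\zeta u|^2\bigr),\qquad P\le1-z^2+2\delta.\]
So its Rayleigh quotient for $h_1$ is at most $(j+1)(j+m)+C(j,m)\delta$. Because $j(1+b)>j+1$, this is smaller than the bound (\ref{high}) when $\delta$ is small. These $u$ form a space of larger dimension than the invariant part of $F_0$. By the min-max principle for invariant functions, the invariant part of $F_1$ has larger dimension than that of $F_0$. This is a contradiction.
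\end{proof}

\subsection{A loop of cross-sections}

\begin{proposition}\label{loop}
For every $\delta>0$, there exist a smooth periodic path $g_s$ $(s\in\R)$ in $\G$ and orthonormal eigenfunctions $\phi_1(s),\dots,\phi_k(s)$ of $g_s$, smooth and periodic in $s$ with the same period, having the following properties. Here $\mu_i(s)$ is the eigenvalue of $\phi_i(s)$ and $\nu_i(s)$ is its exponent.
\begin{enumerate}
\item $\mu_1(s),\dots,\mu_k(s)$ is a permutation of $\lambda_1(g_s),\dots,\lambda_k(g_s)$.
\item $g_s$ is simple, except for finitely many $s$ in each period, at which it is an $i$-crossing for some $i<k$.
\item The mean value of each $\nu_i$ is less than $\bar\beta+\delta$. The mean value of $\alpha_{k+1}(g_s)$ is greater than $\beta_{k+1}-\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a simple metric $g_*$ with $|\alpha_i(g_*)-\beta_i|<\delta/2$ for $i\le k+1$. Let $k_0<i<k$. Either $\lambda_i(g_v)=\lambda_{i+1}(g_v)$, or $i=\dim H^j(\R^n)-1$ for some $j\ge\ell$. By Propositions \ref{levels} and \ref{clean}, there is an $i$-crossing $g$ in both cases. Let $E$ be its double eigenspace and choose $p$ with $Q_E^\circ(p)\ne0$. Along the short path $g^{\tau p}$, the two analytic branches cross transversally at $\tau=0$, and the metric is simple for $\tau\ne0$. Join both ends of this path to $g_*$ through simple metrics, and parametrize the pieces to be constant near their ends. We obtain a smooth loop at $g_*$ along which the first $k$ nonconstant eigenlines continue smoothly. It exchanges the $i$-th and $(i+1)$-th lines and fixes the others.

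The composition of these loops for $i=k_0+1,\dots,k-1$ permutes the lines with indices $k_0+1,\dots,k$ in a single cycle. Repeat it $2(k-k_0)$ times, pausing at $g_*$ for a time $\Lambda$ after each round. Then the eigenfunctions themselves return to their initial values, and each cycled line occupies each of the positions $k_0+1,\dots,k$ during exactly two pauses. Since $\beta_i\le\bar\beta$ for $i\le k_0$, property (3) holds when $\Lambda$ is large.
\end{proof}

\section{Harmonic functions along the loop}
In this section we prove Theorem \ref{average}. We fix $\delta>0$ with $\bar\beta+\delta<d<\beta_{k+1}-\delta$, and a loop as in Proposition \ref{loop}. At each crossing, say $\mu_i(s)=\mu_j(s)$ with $i<j$, Lemma \ref{rank} (2) gives $p_*\in\mathcal S$ with
\begin{equation}\label{control}
\int (p_*)_0(\nabla\phi_i(s),\nabla\phi_j(s))=1.
\end{equation}
Let $\mathcal P\subset\mathcal S$ be the finite dimensional span of one such tensor for each crossing in a period.

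For a large number $T$, put
\[\epsilon(t)=(T^2+t^2)^{-3/8},\qquad s(t)=\int_0^t\epsilon,\qquad a(t)=1+\int_t^\infty\epsilon^{3/2}.\]
Positive constants $c,C$ are independent of $T$. We have $|\epsilon'|\le\epsilon/T$, $|\epsilon''|\le C\epsilon$ and $0<a-1\le CT^{-1/8}$.

\subsection{An exact moving frame}
We look for a row vector of solutions of (\ref{harm}) of the form $UX$. Here $U:\R\times\Sph^m\to\R^k$ is a row vector, and $X(t)$ is an invertible $k\times k$ matrix with $X'=DX$. Then (\ref{harm}) becomes
\begin{equation}\label{system}
U''+(m-1)aU'+2U'D+U\bigl(D'+D^2+(m-1)aD\bigr)+\Delta_{g(t)}U=0.
\end{equation}
Put $\Phi(t)=(\phi_1(s(t)),\dots,\phi_k(s(t)))$. Let $A(t)$ be the diagonal matrix whose entries are the positive solutions of $A_i^2+(m-1)aA_i=\mu_i(s(t))$. The point of the next proposition is that $D$ can be made triangular, so that its diagonal controls the growth of $X$.

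\begin{proposition}\label{frame}
For all large $T$, there exist a $C^2$ map $W:\R\times\Sph^m\to\R^k$, a $C^1$ family $N(t)$ of upper triangular matrices and a $C^\infty$ map $p:\R\to\mathcal P$ such that
\[U=\Phi+W,\qquad D=A+N,\qquad g(t)=g_{s(t)}^{\,p(t)}\]
satisfy $(\ref{system})$, and $|W|+|N|+|p|+|p'|+|p''|\le C\epsilon$.
\end{proposition}

\begin{proof}
Let $\mathcal X$ be the Banach space of triples $z=(W,N,p)$, with $N$ upper triangular and $p$ valued in $\mathcal P$, with the uniform norms $C^{2,1/2}$, $C^{1,1/2}$ and $C^2$ respectively. Let $\mathcal Y=C^{0,1/2}(\R\times\Sph^m;\R^k)$, also with the uniform norm. We define weighted spaces $\mathcal X_\epsilon$ and $\mathcal Y_\epsilon$ by the norms
\[\|\cdot\|_\epsilon=\sup_t\,\epsilon(t)^{-1}\|\cdot\|_{[t-1,t+1]}.\]
Denote the left side of (\ref{system}) by $\mathcal F(z)$. By the choice of $A$,
\[\mathcal F(0)=\Phi''+(m-1)a\Phi'+2\Phi'A+\Phi A',\qquad\text{so that}\quad\|\mathcal F(0)\|_\epsilon\le C.\]
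Write $\mathcal F(z)=\mathcal F(0)+\mathcal Lz+\mathcal Q(z)$, where $\mathcal L$ is the linearization at $0$. The terms of $\mathcal Q$ are pointwise at least quadratic. So on any fixed ball of $\mathcal X_\epsilon$ and for large $T$,
\begin{equation}\label{quad}
\|\mathcal Q(z)-\mathcal Q(\hat z)\|_\epsilon\le CT^{-3/4}(\|z\|_\epsilon+\|\hat z\|_\epsilon)\|z-\hat z\|_\epsilon.
\end{equation}

Freezing the coefficients of $\mathcal L$ at $s=\sigma$ and $a=1$ gives the operator $\mathcal L_\sigma:\mathcal X\to\mathcal Y$,
\begin{align*}
(\mathcal L_\sigma z)_i={}&W_i''+(2\nu_i+m-1)W_i'+(\Delta+\mu_i)W_i\\
&+\sum_{j\le i}\bigl(N_{ji}'+(\nu_i+\nu_j+m-1)N_{ji}\bigr)\phi_j-\dv(p_0\nabla\phi_i),
\end{align*}
in which the metric and $\phi_i,\mu_i,\nu_i$ are taken at $\sigma$.

\begin{claim}\label{frozen}
There are right inverses $\mathcal R_\sigma:\mathcal Y\to\mathcal X$ of $\mathcal L_\sigma$, bounded uniformly in $\sigma$, such that the component $p$ of $\mathcal R_\sigma f$ is $C^\infty$ for every $f$.
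\end{claim}

Let $f\in\mathcal Y$. For $b>0$, the equation $x'+bx=h$ with $h$ bounded has a unique bounded solution, which gains one derivative. We solve $\mathcal L_\sigma z=f$ in three steps, replacing $f$ by the remaining error after each step.

The first step is needed only if $\mu_i=\mu_j$ for a pair $i<j$. Put $h(t)=\int f_i\phi_j$. Fix $\vartheta\in C_c^\infty(\R)$ with integral one, and put $K(t)=1_{\{t>0\}}-\int_{-\infty}^t\vartheta$. Then $K$ is bounded with compact support, and $h=\vartheta*h+(K*h)'$. With $p_*$ as in (\ref{control}), take
\[p=(\vartheta*h)p_*,\qquad W_i=x\phi_j,\qquad\text{where}\quad x'+(2\nu_i+m-1)x=K*h,\]
and take the other components to be zero. The new error satisfies $\int f_i\phi_j=0$.

In the second step, we remove the components $\int f_l\phi_l$ $(1\le l\le k)$ by solving first order equations for $N_{ll}$. At a crossing we also remove $\int f_j\phi_i$ by solving for $N_{ij}$. Now each $f_l(t,\cdot)$ is orthogonal to the whole eigenspace of $\mu_l$.

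In the third step, we solve $W_l''+(2\nu_l+m-1)W_l'+(\Delta+\mu_l)W_l=f_l$ by expansion in eigenfunctions. For an eigenvalue with exponent $\alpha\ne\nu_l$, the characteristic roots are $\alpha-\nu_l$ and $-(\alpha+\nu_l+m-1)$. For fixed $\sigma$ they are bounded away from zero and from each other. So the Green's functions of these ordinary differential equations decay exponentially, uniformly in $\alpha$. This gives a weak solution bounded in $L^\infty(\R;L^2(\Sph^m))$, and interior elliptic estimates bound it in $C^{2,1/2}$.

We have obtained a bounded right inverse $\mathcal R_\sigma$ for each $\sigma$. For $\sigma'$ near $\sigma$, the operator $\mathcal R_\sigma(\mathcal L_{\sigma'}\mathcal R_\sigma)^{-1}$ is a right inverse of $\mathcal L_{\sigma'}$ with the same range. Compactness of a period gives the uniform bound, and Claim \ref{frozen} follows.

Take $\chi\in C_c^\infty((-1,1))$ with $\sum_{l\in\mathbf Z}\chi(t-l)^2=1$. For $L\ge1$ put $\chi_l(t)=\chi(t/L-l)$, $\sigma_l=s(lL)$ and
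\[\tilde{\mathcal R}f=\sum_l\chi_l\mathcal R_{\sigma_l}(\chi_lf).\]
If $T\ge10L$, then $\epsilon$ varies by a factor less than two on the support of each $\chi_l$. So $\tilde{\mathcal R}:\mathcal Y_\epsilon\to\mathcal X_\epsilon$ is bounded independently of $L$ and $T$. Moreover,
\[\mathcal L\tilde{\mathcal R}f-f=\sum_l\bigl([\mathcal L,\chi_l]+\chi_l(\mathcal L-\mathcal L_{\sigma_l})\bigr)\mathcal R_{\sigma_l}(\chi_lf).\]
The commutators contribute at most $CL^{-1}\|f\|_\epsilon$. For fixed $L$, the coefficients of $\mathcal L-\mathcal L_{\sigma_l}$ on the support of $\chi_l$ tend to zero in $C^{0,1/2}$ as $T\to\infty$, uniformly in $l$. Choosing first $L$ and then $T$ large, we get $\|\mathcal L\tilde{\mathcal R}-I\|\le1/2$. Thus $\mathcal R=\tilde{\mathcal R}(\mathcal L\tilde{\mathcal R})^{-1}$ is a right inverse of $\mathcal L$ with $\|\mathcal R\|\le C$. Since the sum defining $\tilde{\mathcal R}$ is locally finite, the component $p$ of every $\mathcal Rf$ is $C^\infty$.

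By (\ref{quad}), the map $f\mapsto-\mathcal F(0)-\mathcal Q(\mathcal Rf)$ is a contraction of a ball of fixed radius in $\mathcal Y_\epsilon$ when $T$ is large. If $f$ is its fixed point, $z=\mathcal Rf$ has the required properties.
\end{proof}

\subsection{Construction of the manifold}
Take a smooth path $\gamma_s$ in $\G$ with $\gamma_s=g_s$ for $s\ge-1$ and $\gamma_s=g_v$ for $s\le-2$. Take a fixed smooth function $\chi_+$ with $\chi_+=0$ for $t\le-1$ and $\chi_+=1$ for $t\ge0$. From now on we put
\[g(t)=\gamma_{s(t)}^{\,\chi_+(t)p(t)}.\]
For $t\ge0$ this is the metric of Proposition \ref{frame}. There is $t_0<0$ with $g(t)=g_v$ for $t\le t_0$.

The metrics $\gamma_s$ form a compact subset of $\G$. So for large $T$,
\[\Ric_{g(t)}\ge(m-1+2c)g(t),\qquad|\Theta|+|\Theta'|+|\nabla\Theta|\le C\epsilon.\]
Since $a'=-\epsilon^{3/2}$, (\ref{ricci}) gives, for large $T$,
\[\Ric_G(\partial_t,\partial_t)\ge\epsilon^{3/2},\qquad|\Ric_G(\partial_t,e)|\le C\epsilon,\qquad\Ric_G(e,e)\ge c.\]
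We fix $T$ so large that these hold, that $C^2\epsilon^2<c\,\epsilon^{3/2}$, and that $\sup a<v^{-1/m}$. Then $\Ric_G>0$.

Now change $a$ on $(-\infty,t_0)$ so that it remains smooth and nonincreasing, and equals $v^{-1/m}$ near $-\infty$. On this interval $\Theta=0$ and $\Ric_g=(m-1)v^{-2/m}g$, so $\Ric_G\ge0$ by (\ref{ricci}). Put $r(t)=\int_{-\infty}^t\rho$. Then $G=dr^2+\rho^2g$, and $\rho=v^{-1/m}r$ for small $r$. Thus $G$ is Euclidean near $r=0$. Adding an origin, we obtain a smooth complete manifold $M$, diffeomorphic to $\R^n$, with $\Ric_M\ge0$, on which $r$ is the distance from the origin.

As $t\to\infty$ we have $d\rho/dr=a\to1$. Hence $\rho/r\to1$, the asymptotic volume ratio of $M$ is $v$, and
\begin{equation}\label{logr}
\log r=t+o(t).
\end{equation}

\subsection{Counting harmonic functions}
If $F$ is a continuous periodic function with mean value $\bar F$, then
\begin{equation}\label{mean}
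\int_0^tF(s(\tau))\,d\tau=\bar Ft+o(t).
\end{equation}
Indeed, $F-\bar F$ has a bounded primitive, and an integration by parts bounds the error by $O(1/\epsilon(t))$.

\begin{proposition}\label{lower}
We have $\dim H^d(M)\ge k+1$.
\end{proposition}

\begin{proof}
Let $X'=DX$ and $X(0)=I$. The $k$ entries of $UX$ are harmonic on $\{t>0\}$. Let $b<d$ be the largest of the mean values of the $\nu_i$. Since $D_{jj}-\nu_j(s(t))\to0$, (\ref{mean}) gives
\[\int_\tau^tD_{jj}\le b(t-\tau)+o(t)\quad\text{uniformly for }0\le\tau\le t.\]
Apply variation of constants to $X_{ji}'=D_{jj}X_{ji}+\sum_{l>j}D_{jl}X_{li}$ for $j=k,k-1,\dots,1$ in turn. As $D$ is bounded, we get $|X(t)|\le e^{bt+o(t)}$. By (\ref{logr}), $UX=O(r^d)$. The symmetric part of $D$ is uniformly positive definite for large $t$, so we also have $X(t)^{-1}\to0$.

The function $r^{-1/2}$ is superharmonic outside a compact set, so $M$ is nonparabolic. Multiply $UX$ by a cut-off function which is supported in $\{t>0\}$ and equals one for large $t$. The Laplacian of the product has compact support. Correcting by its Green's potential, which is bounded, we obtain $u_1,\dots,u_k\in H^d(M)$ with
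\begin{equation}\label{asym}
(u_1,\dots,u_k)=UX+O(1)=(\Phi+o(1))X.
\end{equation}
The entries of $\Phi$ are orthonormal and orthogonal to constants. So $1,u_1,\dots,u_k$ are linearly independent.
\end{proof}

For the opposite inequality we follow the growth of a Gram determinant, as Li-Wang did in \cite{LW}.

\begin{proposition}\label{upper}
We have $\dim H^d(M)\le k+1$.
\end{proposition}

\begin{proof}
We first prove the following.

\begin{claim}\label{dn}
For every $\eta>0$ and all sufficiently large $t$, every harmonic function $u$ on $M$ satisfies
\[\int u(t,\cdot)u'(t,\cdot)\ge(1-\eta)\sum_{i\ge0}\alpha_i(g_{s(t)})\,\hat u_i^2.\]
Here $\hat u_i$ are the coefficients of $u(t,\cdot)$ in an orthonormal eigenbasis of $g_{s(t)}$.
\end{claim}

Fix $L$ with $e^{-(m-1)L}<\eta/2$. By Green's formula, the left side is $\rho(t)^{1-m}$ times the energy of $u$ on the ball of radius $r(t)$. Keep only the energy on $[t-L,t]\times\Sph^m$. There $a\to1$, and the metrics $g$ are uniformly close to $g_{s(t)}$ as $t\to\infty$. So for large $t$ the left side is at least
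\[\Bigl(1-\frac\eta2\Bigr)\int_{-L}^0e^{(m-1)\tau}\int\bigl(|u'|^2+|du|^2_{g_{s(t)}}\bigr)(t+\tau,\cdot)\,d\tau.\]
Let $\lambda$ be an eigenvalue with exponent $\alpha$, and put $q(\tau)=\alpha(1-e^{-(m-1)(\tau+L)})$. Then $0\le q\le\alpha$ and $q'+(m-1)q=(m-1)\alpha$. Hence every function $f(\tau)$ satisfies
\[e^{(m-1)\tau}(|f'|^2+\lambda f^2)\ge\bigl(e^{(m-1)\tau}qf^2\bigr)'.\]
We integrate this over $[-L,0]$ for each coefficient of $u$ and sum. This proves Claim \ref{dn}.

Suppose that $u\in H^d(M)$ is not in the span of $1,u_1,\dots,u_k$. Let $J(t)$ be the Gram determinant of these $k+2$ functions in $L^2(\{t\}\times\Sph^m,\omega)$. It is positive by the maximum principle and unique continuation. If $w_0,\dots,w_{k+1}$ is a basis of their span which is orthonormal at time $t$, then $(\log J)'=2\sum_i\int w_iw_i'$ at that time. By Claim \ref{dn} and the min-max principle,
\[(\log J)'(t)\ge2\sum_{i=1}^{k+1}\alpha_i(g_{s(t)})-o(1).\]
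On the other hand, (\ref{asym}) gives $J(t)=O\bigl((\det X(t))^2\|u(t,\cdot)\|^2_{L^2}\bigr)$, and
\[(\log\det X)'=\mathrm{tr}\,D=\sum_{i=1}^k\alpha_i(g_{s(t)})+o(1).\]
By (\ref{mean}) and Proposition \ref{loop} (3), we conclude that
\[\log\|u(t,\cdot)\|_{L^2}\ge(\beta_{k+1}-\delta)t-o(t).\]
Since $\beta_{k+1}-\delta>d$, this contradicts $u\in H^d(M)$ and (\ref{logr}).
\end{proof}

Propositions \ref{lower} and \ref{upper} complete the proof of Theorem \ref{average}.

\section{Comparison with Euclidean space}
The space of spherical harmonics of degree $j$ on $\Sph^{n-1}$ has dimension
\[m_j=\frac{2j+n-2}{j+n-2}\binom{j+n-2}{n-2},\]
and $\dim H^j(\R^n)=m_0+\cdots+m_j=\binom{j+n-1}{n-1}+\binom{j+n-2}{n-1}$. The sequence $\beta_i$ consists of numbers $j+x_j$, each repeated $m_j$ times, where $x_j\ge0$ is given by
\begin{equation}\label{xj}
x_j(2j+n-2+x_j)=\frac{\Gamma}{n-1}\,j(j+n-2),\qquad\Gamma=(n-1)\bigl(v^{-2/(n-1)}-1\bigr).
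\end{equation}
In particular, for $j\ge1$,
\begin{equation}\label{xbound}
x_j<\frac\Gamma{n-1}\cdot\frac{j(j+n-2)}{2j+n-2}<\frac{\Gamma j}{n-1},\qquad m_jx_j<\Gamma\binom{j+n-2}{n-1}.
\end{equation}

\subsection{A proof of Theorem \ref{main}}
We apply Theorem \ref{average} with $\ell=2$ and $k=\dim H^d(\R^n)$. The average $\bar\beta$ is taken over all harmonics of degrees $2,\dots,d$ and one harmonic of degree $d+1$. Clearly $\beta_{k+1}\ge\beta_k>d$. The condition $\bar\beta<d$ reads
\begin{equation}\label{goal}
S:=\sum_{j=2}^dm_j(d-j-x_j)>1+x_{d+1}.
\end{equation}
If it holds, Theorem \ref{average} gives $M$. It then also applies with $k-1$ in place of $k$, and gives $M'$. Both are diffeomorphic to $\R^n$ with asymptotic volume ratio $v<1$, so they are not flat.

By continuity, it suffices to verify (\ref{goal}) at $v=2/3$. Then $\Gamma$ is decreasing in $n$, and $\Gamma=1$ for $n=3$. We have
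\[\sum_{j=0}^dm_j(d-j)=\sum_{j=0}^{d-1}\dim H^j(\R^n)=\binom{d+n-1}n+\binom{d+n-2}n.\]
Subtracting the terms $j=0,1$ and using (\ref{xbound}), we get
\begin{equation}\label{S}
S\ge(1-\Gamma)\left(\binom{d+n-1}n-1\right)+\binom{d+n-2}n-(n+1)(d-1).
\end{equation}

\textit{The case $d\ge5$.} For $d=5$, the last two terms of (\ref{S}) add up to
\[(n+1)\Bigl(\frac{(n+2)(n+3)}6-4\Bigr)\ge4.\]
When $d$ increases by one, their sum increases by $\binom{d+n-2}{n-1}-(n+1)\ge1$. Hence $S\ge d-1\ge1+(d+1)/2>1+x_{d+1}$.

\textit{The case $d=4$.} For $n\ge5$ we have $S\ge(n+1)(n-4)/2\ge3$, while $x_5<5/4$. For $n=4$, the inequality $1.3106^3>9/4$ gives $\Gamma<0.932$. So $S>0.068\cdot34>2.3$, while $x_5<0.311\cdot35/12<1$.

\textit{The case $d=3$.} Here $S\ge(1-\Gamma)n(n+3)/2-(n+1)$. For $n\ge13$, the inequality $1.07^{12}>9/4$ gives $\Gamma<0.84$. So $S>1.04(n+3)-(n+1)>2$, while $x_4<1/3$. For $n=12$, the inequality $1.0766^{11}>9/4$ and (\ref{xj}) give
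\[x_2(14+x_2)<1.8384,\qquad x_3(16+x_3)<2.9874.\]
Thus $x_2<0.131$ and $x_3<0.185$. Since $m_2=77$ and $m_3=352$,
\[S>77\cdot0.869-352\cdot0.185>1.79,\]
while $x_4<4/11$.

So (\ref{goal}) holds in every case, and Theorem \ref{main} is proved.

\subsection{A proof of Corollary \ref{cor}}
For (1), we take $\ell=d-1$ and $k=\dim H^d(\R^n)-1+e$, where $1\le e\le m_{d+1}$. By Theorem \ref{average} and continuity in $v$, the excess $e$ is attained if
\[m_{d-1}(1-x_{d-1})-m_dx_d>e(1+x_{d+1})\]
holds at $v=(d-1)/d$. As $n\to\infty$, we have $\Gamma\to2\log\frac d{d-1}<1$, and $x_j\to0$ for each $j$. Moreover, $m_{d-1}$, $\binom{d+n-2}{n-1}$ and $\dim H^{d-1}(\R^n)$ are all asymptotic to $n^{d-1}/(d-1)!$. So (1) follows from (\ref{xbound}).

For (2), recall that (\ref{yau}) holds for $d\le1$. Since $H^d(\R^n)$ depends only on the integer part of $d$, Theorem \ref{main} shows that it fails for all real $d\ge3$ when $n\ge12$.

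The degrees in $(1,2)\cup(2,3)$ need only known results. For $q\ge2$ and $n=2q+1$, B\"ohm \cite{B} constructed a complete Ricci-flat metric on $M=\R^{q+1}\times\Sph^q$ which is asymptotic to the cone over the product $X=\Sph^q\times\Sph^q$ with $\Ric_X=n-2$. By a theorem of Ding and Huang (see \cite{Di} and \cite[Section 1]{Hu}), if $\Ric_M\ge0$, $M$ has Euclidean volume growth and $C(X)$ is its only asymptotic cone, then $\dim H^d(M)$ is at least the number of eigenvalues of $X$ with exponent less than $d$.

In our case $X$ has the eigenvalue $(n-2)q/(q-1)$ with multiplicity $n+1$, and its exponent tends to $1$ as $q\to\infty$. It also has the eigenvalues $2(n-2)q/(q-1)$ and $2(n-2)(q+1)/(q-1)$, with total multiplicity $\binom{n+2}2-2$, and their exponents tend to $2$. These multiplicities exceed $m_1=n$ and $m_2=\binom{n+1}2-1$ respectively. Hence (\ref{yau}) fails for each $d\in(1,2)\cup(2,3)$ when $q$ is large. This proves (2).

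\begin{remark}
For $d=2$, Theorem \ref{average} would have to be used with $\ell=1$, and so with $v<1/2$. The coefficient in Corollary \ref{cor} (1) then becomes $1-2\log2$, which is negative. This is where our method stops.
\end{remark}

\end{document}
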